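\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tu}{\tilde u}
\newcommand{\stat}[2]{\medskip\noindent{\bf Statement #1.} {\it #2}\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Higher-point vertices of

\bigskip
eleven dimensional supergravity}

\vspace{1cm}
{\bf Abstract}
\end{center}

On-shell vertices of eleven dimensional supergravity invariant under linearized supersymmetry are studied. All five-point vertices are found, to every order in derivatives. A vertex with $n\geq6$ legs is proved to need at least $\max(17,n+9)$ derivatives. This completes the list of vertices through sixteen derivatives. At that order there are exactly two: $D^8R^4$ and a five-point vertex of type $D^6R^5$.

\section{Motivation and summary of results}

A basic question about the low energy expansion of M-theory is how many independent corrections to $11d$ supergravity \cite{cjs} supersymmetry allows. The term of lowest order in fields in such a correction is invariant under the Poincar\'e superalgebra of the free theory. We call its on-shell value a vertex, and denote the number of legs by $n$ and the number of derivatives by $k$.

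Metsaev \cite{m1} solved the cubic problem in light-cone superspace. There is one vertex, with $k=2$, so $R^2$ and $R^3$ have no supersymmetric extension. The four-point vertices are the $R^4$ vertex times symmetric polynomials in $s,t,u$ \cite{m2} (see also \cite{ds}). Wang and Yin \cite{wy} conjectured that the only F-terms are the four-point vertices $R^4$, $D^4R^4$, $D^6R^4$. Sethi \cite{sethi} recently proved that $R^4$ is the only correction with $k\leq8$, for any $n$. The corresponding bosonic action is given in \cite{sethi,bg}. According to \cite{sethi}, Shaibat has proposed an exclusion of all vertices with $n\geq5$ and $k<16$.\footnote{We know this proposal only from its mention in Sec.~2.5 of \cite{sethi} (Ref.~14 there), and cannot compare methods. The exclusion follows from our results. We do not use it and claim no priority for it.}

Here we pass the threshold $k=16$ for every $n$, and solve the five-point problem for every $k$.

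Five generic momenta can be moved into four dimensions, where $p_a=u_a\tu_a$ with two-component spinors $u_a,\tu_a$. The transverse symmetry that remains is the $so(7)$ of the light-cone superfield of \cite{m1}.\footnote{Directions are labelled as in \cite{m1}: $\pm$, $I=1,\ldots,9$ and $i=1,\ldots,7$. By $4d$ we mean $p^i=0$, and by $3d$ we mean $p^i=p^8=0$. The algebra $so(8)$ rotates the directions $1,\ldots,8$. Indices $a,b$ label legs. The brackets of the $u$'s and of the $\tu$'s are $\langle ab\rangle$ and $[ab]$, and $s_{ab}=\langle ab\rangle[ab]$.} The supersymmetry conditions have three $so(7)$ invariant solutions $E_+,E_-,E_0$, each with eight derivatives. They are defined in Sections 3 and 4. Put $\Delta=\det(s_{ab})_{a,b\leq4}$. Our first result is that {\it the five-point vertices are precisely those whose $4d$ restriction is}
\begin{equation}\label{five}
V=f(u,\tu)\,E_++f(\tu,u)\,E_-+\Big(\frac{14}{9}\,\hat f+\Delta\,g\Big)E_0\,.
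\end{equation}
Here $f$ is any permutation symmetric polynomial in the brackets whose degree in each $u_a$ exceeds its degree in $\tu_a$ by four. The function $\hat f$ is a symmetric polynomial in the $s_{ab}$ chosen to equal $f$ at $\tu=u$, and $g$ is any symmetric polynomial in the $s_{ab}$.

The polynomials $f$ label the five-point MHV counterterms of $4d$ $N=8$ supergravity \cite{efk}. Thus every such counterterm has a lift to eleven dimensions, and the lift is unique up to $g$. The two lowest vertices are
\begin{align}
k=16:&\quad f=0,\qquad g=1\,,\label{v16}\\
k=18:&\quad f=\sum_{S_5}\big(\langle12\rangle\langle23\rangle\langle34\rangle\langle45\rangle\langle51\rangle\big)^2,\quad
\hat f=\sum_{S_5}s_{12}s_{23}s_{34}s_{45}s_{51}\,,\quad g=0\,.\nonumber
\end{align}
The vertex (\ref{v16}) has the five-graviton component $\Delta\langle12\rangle^4[34]^4$, with the fifth graviton in the $so(7)$ singlet state of zero helicity. It is therefore of type $D^6R^5$. It vanishes on five $4d$ gravitons.

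Our second result is that {\it every nonzero vertex with $n\geq6$ obeys}
\begin{equation}\label{bound}
k\geq\max(17,\,n+9)\,.
\end{equation}
No parity condition is assumed. With \cite{m1,m2}, this gives the complete list for $k\leq16$, each entry occurring once:
\begin{equation}\label{list}
\begin{array}{c|cccccc}
 & \text{cubic} & R^4 & D^4R^4 & D^6R^4 & D^8R^4 & D^6R^5\\ \hline
n&3&4&4&4&4&5\\
k&2&8&12&14&16&16
\end{array}
\end{equation}

To prove (\ref{bound}) we allow vertices to carry Lorentz indices. A soft limit then turns a vertex into a vertex with one leg fewer, so that only five and six points need be analysed. We build on the $4d$ solution of the Ward identities \cite{efk}, on lifting from lower dimensions \cite{wy}, on counting soft zeros \cite{ckn,sethi}, and on the use of $SU(8)$ averages with soft limits \cite{ek,bei}.

\section{Vertices and their soft limits}

All momenta and groups are complex. For a null vector $p\neq0$ let $F_p={\bf44}+{\bf84}+{\bf128}$ be the space of physical states, identified with its dual. Let $X_n$ be the variety of $n$ nonzero null momenta with zero sum.

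Let $R$ be a finite dimensional representation of $Spin(11)$. An {\it $R$-valued vertex} of degree $k$ is a holomorphic section
\[
V(p_1,\ldots,p_n)\in R\otimes F_{p_1}\otimes\cdots\otimes F_{p_n}
\]
over $X_n$ that is Lorentz covariant, Bose symmetric, annihilated by the 32 total supercharges, and homogeneous of degree $k$. A gravitino wave function has degree $1/2$, so $k$ is an integer for tensor $R$ and a half-integer for spinor $R$. The vertices of Section 1 have $R=1$. We label an irreducible $R$ by its highest weight $(r_1,\ldots,r_5)$, where $r_1$ is the largest $J^{+-}$ charge.

The definition covers every gauge invariant supersymmetric contact amplitude, including those of Chern--Simons type. It also covers light-cone vertices on the energy shell. These are regular where all $p_a^+\neq0$, and any point of $X_n$ can be moved to that region.

In the same region, energy conservation is a quadric of rank $9(n-2)$ in the transverse momenta, so $X_n$ is irreducible. It is locally a complete intersection, singular only at collinear configurations, and hence normal. Holomorphic sections therefore extend across subsets of codimension two.

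By the Borel--Weil theorem \cite{bott}, the degree $d$ sections on the null cone of the bundle with $so(9)$ fibre $(\nu_1,\ldots,\nu_4)$ form the representation $(d,\nu_1,\ldots,\nu_4)$ if this weight is dominant. Otherwise there are none. The sections of $F$ thus form
\begin{equation}\label{ops}
(d,1,1,1,0)_{d\geq1}\,,\qquad (d,\tfrac32,\tfrac12,\tfrac12,\tfrac12)_{d\geq3/2}\,,\qquad (d,2,0,0,0)_{d\geq2}\,.
\end{equation}
These are the four-form, the gravitino curvature, the Weyl tensor and their derivatives. Let ${\cal O}_d$ be the sum of those of degree $d$, and let $O_d(p)\in{\cal O}_d\otimes F_p$ be the corresponding wave function. We write $G_d(p)$ for its part of the first type.

\stat{1}{Let $V\neq0$ be an $R$-valued vertex of degree $k$ with $n\geq5$. Then for some $d\geq1$,
\begin{equation}\label{soft}
V=O_d(p_n)\cdot T(p_1,\ldots,p_{n-1})+O(|p_n|^{d+1/2})
\end{equation}
as $p_n\to0$ with the other momenta not collinear. Here $T$ is a nonzero $R\otimes{\cal O}_d$-valued vertex of degree $k-d$.}

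Near a noncollinear point of $X_{n-1}$, the sum of the $n-1$ hard momenta is a submersion. So $X_n$ is locally the product of an open set of $X_{n-1}$ with a punctured neighbourhood of the tip of the cone. Trivialize the hard bundles and expand $V$ in a Laurent series under scaling of $p_n$. By (\ref{ops}), only terms $O_d(p_n)\cdot T_d$ with $d\geq1$ occur.

Take the least $d$ that occurs anywhere. A change of the local choices alters only higher terms. Hence $T=T_d$ is globally defined, covariant and symmetric, and by normality it extends to collinear points. The supercharges of leg $n$ have degree $1/2$ and do not contribute at leading order, so $T$ is supersymmetric. This proves the statement.

\section{Five-point kinematics in four and three dimensions}

For $4d$ momenta, $F$ is the space of polynomials in eight Grassmann variables $\eta^\alpha$, the rescaled Grassmann momenta of \cite{m1}. A term of degree $j$ in $\eta_a$ has a coefficient with $\deg u_a-\deg\tu_a=j-4$. The supercharges are $\sum_a u_a\eta_a^\alpha$ and $\sum_a\tu_a\partial/\partial\eta_a^\alpha$.

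Regard $u$ and $\tu$ as mutually orthogonal planes in $\C^n$. When both have rank two, the common kernel of the supercharges is
\begin{equation}\label{ker}
\prod_{\alpha=1}^8\delta_\alpha\cdot\Lambda(L\otimes\C^8)\,,\qquad L=\tu^\perp/u\,,\qquad
\delta_\alpha=\sum_{a<b}\langle ab\rangle\,\eta^\alpha_a\eta^\alpha_b\,.
\end{equation}

Now take $n=5$, so that $L$ is a line. For each $\alpha$ there are two solutions, $\delta_\alpha$ and
\[
\tilde\delta_\alpha\propto\sum_{a<b}[ab]\,\frac{\partial^2}{\partial\eta_a^\alpha\partial\eta_b^\alpha}\,\eta_1^\alpha\cdots\eta_5^\alpha\,.
\]
An $R$-valued vertex is determined by its $4d$ restriction, which has the form
\begin{equation}\label{exp}
V=\sum_{K\subset\{1,\ldots,8\}}f_K(u,\tu)\,w_K\,,\qquad w_K=\prod_{\alpha\notin K}\delta_\alpha\prod_{\alpha\in K}\tilde\delta_\alpha\,.
\end{equation}
The variety $\sum u_a\tu_a=0$ is a normal complete intersection. The locus where a rank drops or a spinor vanishes has codimension two in it. So the $f_K$ are holomorphic everywhere and, being homogeneous, are polynomials.

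Counting a spinor as $1/2$, their degree is $D=k-8$. With $h=(|K|-4)/2$ we have
\begin{equation}\label{hel}
\deg u_a-\deg\tu_a=2h\,,\qquad\text{and hence}\qquad D\geq5|h|\,.
\end{equation}
Since $\tilde\delta_\alpha$ is antisymmetric in the legs, $f_K$ is symmetric for integer $h$ and antisymmetric otherwise. The $so(7)$ content of the bosonic $w_K$ is
\begin{equation}\label{so7}
h=\pm2:\ {\bf1}\,,\qquad h=\pm1:\ {\bf21}+{\bf7}\,,\qquad h=0:\ {\bf35}+{\bf27}+{\bf7}+{\bf1}\,.
\end{equation}

For $3d$ momenta we set $\tu=u$. The $\eta^\alpha$ and their derivatives combine into $\theta^A$, $A=1,\ldots,16$, with $\{\theta^A,\theta^B\}=2\delta^{AB}$. The supercharges $\sum u_a\theta_a^A$ are covariant under $so(16)$ \cite{ms}. Inside $so(16)$, the transverse $so(8)$ and the helicity $J^{89}$ generate the little algebra $so(9)$ acting on $F$.

The group $SO(5)$ is transitive on isotropic two-frames in $\C^5$. We can therefore normalize $\tilde\delta_\alpha$ so that in $3d$ it equals $(\sum\nu_a\eta_a^\alpha)\delta_\alpha$, with $\nu$ a unit vector of $L$. The map $w_K\mapsto\prod_{\alpha\in K}\eta^\alpha$ then identifies the space of solutions with $F$, and $\sum\nu_a\theta_a$ with $\theta$. It commutes with $so(16)$, and $h$ becomes the helicity. Thus {\it at a $3d$ point, $V$ is an $so(8)$ invariant element of $R\otimes F$.}

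\stat{2}{If $D<15/2$, the $3d$ values of $V$ lie in $R\otimes{\bf84}$.}

By (\ref{hel}), the $F$-components of such a value span an $so(8)$ submodule with no states of $|h|\geq3/2$. Under $so(8)$ the bosons decompose without multiplicity, as ${\bf44}={\bf1}+{\bf8}+{\bf35}$ and ${\bf84}={\bf28}+{\bf56}$. Each part of the ${\bf44}$ has a component with $|h|=2$, and is excluded. For a gravitino $\psi_I$, the absence of $|h|=3/2$ implies $\gamma_8\psi_8=\gamma_9\psi_9$. By $so(8)$ invariance all nine terms of the gamma trace are then equal, so $\psi_I=0$.

\stat{3}{Suppose $V\neq0$ vanishes at all $3d$ points. If $D$ is an integer, then $D\geq8$. Otherwise $D\geq13/2$, and equality requires $R$ to contain the $J^{+-}$ charge $5/2$.}

We first show that the $4d$ determinant $\epsilon=\det(p_1,p_2,p_3,p_4)$ divides $f_K$. Fix a generic $u$. The planes $\tu\subset u^\perp$ form a projective plane, in which $\epsilon=0$ is a conic. It passes through the five points $\tu_a=0$, no three of which are collinear, so it is smooth. Its generic point describes momenta spanning a nondegenerate three-space, since this holds for $\tu_a=c_au_a$ with $\sum c_au_au_a=0$. By covariance, $f_K$ vanishes on the conic.

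Thus $f_K/\epsilon$ has no pole over generic $u$, and likewise none over generic $\tu$. A remaining polar divisor would be pulled back from a hypersurface in the Grassmannian of planes $u$. Such a hypersurface meets the projective plane $\{u\subset\tu^\perp\}$ for every $\tu$, which is a contradiction.

So $f_K/\epsilon$ is a polynomial of degree $D-4$, with the same $h$ and the opposite permutation symmetry. For integer $h$ it is antisymmetric. It then needs five distinct one-leg monomials, and has degree at least 4. For half-integer $h$ its degree is at least $5/2$. At degree $5/2$ it is the symmetrized product of the five $u_a$ or of the five $\tu_a$, which has spin $5/2$. The statement follows.

\section{Lorentz invariant five-point vertices}

We now derive (\ref{five}). Let $e_I$ be an orthonormal basis of $\C^9$. Define $E_\pm$ and $E_0$ as the constant combinations of the $w_K$ that correspond to the graviton polarizations
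\begin{equation}\label{sing}
E_\pm\leftrightarrow(e_9\pm{\rm i}e_8)^2\,,\qquad E_0\leftrightarrow e_8^2+e_9^2-\frac27\sum_{i=1}^7e_i^2\,,
\end{equation}
with $E_\pm$ of helicity $\pm2$. For $R=1$, Eq.~(\ref{so7}) gives $V=f_+E_++f_-E_-+f_0E_0$, with Lorentz invariant symmetric coefficients.

The stabilizer of the $4d$ subspace has a second component. It is represented by the rotation $\rho$ that reverses the directions $1,\ldots,8$. This rotation exchanges $u$ and $\tu$. It acts on the $w_K$ by a constant matrix, because they are free generators of equal degree. The matrix can be read off in $3d$, where $\rho$ exchanges $E_\pm$ and fixes $E_0$. Therefore $f_-(u,\tu)=f_+(\tu,u)$, and $f_0$ is parity even, that is, a polynomial in the $s_{ab}$.

At a $3d$ point $V$ must be proportional to the $so(8)$ singlet $S=e_9^2-\frac18\sum_{I\leq8}e_I^2$. There $f_+=f_-$. Equating the coefficients of $e_8^2$ and $e_i^2$ gives $f_0-2f_+=-\frac27f_0$, or
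\begin{equation}\label{match}
f_0=\frac{14}{9}f_+\qquad\text{at }\tu=u\,.
\end{equation}

These conditions are also sufficient. Invariance under the stabilizer lets us extend $V$ covariantly to the region $\Delta\neq0$ of $X_5$. The result is a rational, symmetric, supersymmetric section. We must show that it has no pole at $\Delta=0$.

This divisor is irreducible. In the space of the five independent $s_{ab}$, the set $\Delta=0$ is the image of the irreducible variety of $3d$ configurations. By Witt's theorem, the linearly independent $p_1,\ldots,p_4$ with given $s_{ab}$ form one Lorentz orbit. The dependent ones form a set of dimension at most $24+12$, whereas $\dim X_5=39$. It is thus enough to prove regularity near one generic $3d$ point.

Near such a point, use a Lorentz transformation to put $p_1,p_2,p_3$ in $3d$. Then $p_4$ and $p_5$ have transverse parts $v$ and $-v$, with $v\in\C^8$. The mass shell conditions contain $v$ only through $v^2$. By the implicit function theorem, this slice has coordinates $(x,v)$, where $x$ is a $3d$ configuration and $so(8)$ acts only on $v$.

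Some $s_{ab}$ is nonzero here, so the 32 supercharges are independent and their kernel is a vector bundle. Averaging over compact $Spin(8)$ gives an equivariant local trivialization with fibre $F$. At $v=te_8$ the momenta are $4d$, and
\[
V=A\,S+B\,e_8e_9+C\Big(e_8^2-\frac18\sum_{I\leq8}e_I^2\Big)
\]
with $A,B,C$ holomorphic in $(x,t)$. Invariance under $\rho$ makes $A,C$ even in $t$ and $B$ odd. Condition (\ref{match}) says that $C=0$ at $t=0$. The covariant extension is
\[
V=A\,S+\frac Bt\,v\,e_9+\frac C{t^2}\Big(v\otimes v-\frac{v^2}8\sum_{I\leq8}e_I^2\Big)\,,\qquad t^2=v^2\,,
\]
and it is holomorphic in $v$, as required.

It remains to solve (\ref{match}). A Lorentz invariant $f=f_+$ with $j$ square brackets has degree $10+2j$. Its $3d$ restriction is even in each $u_a$, so it is an invariant polynomial in the momenta. The degree is even, so it is a polynomial in the $s_{ab}$. Symmetrizing gives $\hat f$.

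The difference $f_0-\frac{14}9\hat f$ vanishes on the irreducible set $\Delta=0$. The quartic $\Delta\propto\epsilon^2$ is not the square of a polynomial in the $s_{ab}$, because $\epsilon$ is parity odd. Hence $\Delta$ is irreducible and divides the difference. This proves (\ref{five}). Since $f\neq0$ requires $k\geq18$, the only five-point vertex with $k\leq17$ is (\ref{v16}).

\section{Five-point vertices with Lorentz indices}

In this section $T\neq0$ is an $R$-valued five-point vertex with $R$ irreducible. We call $T$ {\it elementary} if $R=(d,1,1,1,0)$ and the $3d$ values of $T$ span the same subspace of $R\otimes F$ as the $3d$ values of $G_d(p)$. In $3d$ such a vertex behaves as a single three-form particle.

We use the following criterion. Lorentz spins in $4d$ are denoted by $(j_L,j_R)$, with $u$ in $(\frac12,0)$.

\stat{4}{Let $D\leq7$ be an integer. Suppose that

(i) the $3d$ values of $T$ contain only $3d$ spin $r_1$;

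(ii) the components in the ${\bf21}$'s of (\ref{so7}) with $j_L+j_R=r_1$ have $j_L-j_R=h$.

\noindent Then $T$ is elementary.}

Let $R_0$ be the subspace of $R$ with $J^{+-}=r_1$. It is an irreducible $so(9)$ module. By Statement 2, the $R_0$ part of a $3d$ value is an $so(8)$ map $\varphi:{\bf28}+{\bf56}\to R_0$. By Statement 3 and (i), it is nonzero at some point. Condition (ii) says that, for a fixed choice of orientation, $J^{89}\varphi=\varphi J^{89}$ on the states $e_8\wedge e_i\wedge e_j$ and $e_9\wedge e_i\wedge e_j$.

It follows that both ${\bf28}$ and ${\bf56}$ occur in $R_0$. The interlacing rule for $so(8)\subset so(9)$ then gives $R_0=(r_2,1,1,0)$. This module contains neither a vector nor a four-form of $so(8)$.

The differences $J^{I9}\varphi-\varphi J^{I9}$, $I\leq8$, define $so(8)$ maps into $R_0$ from
\[
{\bf8}\otimes{\bf28}={\bf56}+{\bf160}+{\bf8}\,,\qquad {\bf8}\otimes{\bf56}={\bf28}+{\bf350}+\Lambda^4\C^8\,.
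\]
In each case (ii) kills the first two summands, and the last does not occur in $R_0$. So $\varphi$ commutes with $so(9)$. Hence $R_0={\bf84}$ and $\varphi$ is unique up to scale.

By (i), the $3d$ values of $T$ span the single spin $r_1$ multiplet generated by $\varphi$. The wave function $G_{r_1}$ also obeys (i) and (ii), and so spans the same multiplet. This proves the criterion.

\stat{5}{We have $k\geq13$ and $k\neq27/2$, and $k=29/2$ requires $r_1\geq5/2$. If $k=13$, or if $k=14$ and $r_1\leq2$, then $T$ is elementary with $r_1=k-12$.}

For half-integer $D<15/2$, Statement 2 shows that $T$ vanishes in $3d$. Statement 3 then gives the claims about half-integer $k$.

Let $D\leq6$ be an integer. By Statement 3, $T$ is nonzero in $3d$. Its $3d$ components, and also its $4d$ components with $h=0$, are symmetric polynomials in the momenta. They vanish at $p_5=0$ by Statement 1, since the $w_K$ stay independent there.

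Any such polynomial $q$ can be written so that every monomial contains all five momenta. To see this, lift $q$ to a symmetric polynomial of five unconstrained null vectors. Four-point kinematics is a generically smooth complete intersection, hence reduced. Therefore $q|_{p_5=0}=(p_1+\cdots+p_4)\cdot q'$, where $q'$ may be taken symmetric in four legs. Extend $q'$ to a symmetric polynomial in five legs, and subtract $(p_1+\cdots+p_5)\cdot q'$ from $q$. The remainder vanishes identically when any one momentum does. In particular $D\geq5$.

Take $D=5$. The $4d$ polynomials with $h=0$ are symmetric and multilinear in the $p_a$. Those with $h=\pm1$ are symmetric and multilinear in the $u_au_a$ or in the $\tu_a\tu_a$. Their spins are
\[
(j/2,j/2)\,,\qquad (j,0)\,,\qquad (0,j)\,,\qquad j=1,3,5\,,
\]
each occurring once. In $3d$ the member of extreme charge of each multiplet becomes the polarized form of $(z^+)^j(z\cdot z)^{(5-j)/2}$. This multilinear form is nonzero on five generic null vectors, and these can be rescaled to have zero sum.

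Let $j$ be the largest value present in $T$. Let $W\subset R$ be the span of the charge $j$ parts of all $4d$ values $f_K$. By the preceding remark the $3d$ values already span $W$. So $W$ is stable under both $J^{89}$ and $so(8)$, and is an $so(9)$ module.

The $so(8)$ constituents of $W$ are among ${\bf28}$ and ${\bf56}$. Since $J^{89}$ is conjugate to a generator of $so(8)$, its charges on $W$ are at most 1. But $W$ contains a ${\bf21}$ of $so(7)$. By (\ref{so7}) this comes from $(j,0)$ or $(0,j)$, and has $J^{89}$ charge $\pm j$. Hence $j=1$.

The $4d$ generators $J^{+8}$ and $J^{+9}$ kill $W$, because $j$ is maximal. By $so(8)$ covariance all $J^{+I}$ do, so $r_1=1$. Statement 4 now applies.

Take $D=6$ and $r_1\leq2$. The $3d$ polynomials correspond to operators $\partial\partial\phi\,(\partial\phi)^4$ of a free scalar, modulo total derivatives. The spins of these operators are $2\otimes(0+2+4)$, in which 0 and 1 occur once each. Those two operators are the divergence and the curl of $\partial\phi\,(\partial\phi\cdot\partial\phi)^2$, and they drop out. So only spin 2 is present, and $r_1=2$.

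A polynomial with $h=1$ and $D=6$ is linear in $\tu$. If it has $j_L+j_R=2$, its spin is $(\frac32,\frac12)$. The case $h=-1$ is conjugate. Statement 4 applies again, and the proof is complete.

\section{Vertices with six or more legs}

The bound (\ref{bound}) will follow from the next statement.

\stat{6}{There is no nonzero $R$-valued six-point vertex in the following cases:

(a) $k\leq14$, any $R$;

(b) $k=29/2$, $R={\cal O}_{3/2}$;

(c) $k=15$, $R=1$ or $R={\cal O}_1$;

(d) $k=16$, $R=1$.}

We shall bound a certain charge $M$ from above using $3d$ locality, and from below using $11d$ covariance.

\subsection{Upper bound}

At six points in $3d$, $L=u^\perp/u$ is a plane. For an orthonormal basis $\nu,\nu'$ of $L$ put
\[
M=\frac{\rm i}2\Big(\sum_a\nu_a\theta_a^A\Big)\Big(\sum_b\nu'_b\theta_b^A\Big)\,.
\]
This operator is defined up to sign. It acts on the kernel of the supercharges with eigenvalues $m=-8,\ldots,8$ and eigenspaces $\Lambda^{8+m}\C^{16}$. The eigenvalue $m$ is even for tensor $R$ and odd for spinor $R$. We claim that the $3d$ restriction of an $R$-valued vertex contains only
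\begin{equation}\label{upper}
|m|\leq k-12\,.
\end{equation}

The plane $u$ lies in two isotropic three-planes of $\C^6$. Fix a generic one, $\Pi$, from either family, and let the frame $u=(u^1,u^2)$ vary in $\Pi\oplus\Pi$. We may write $F^{\otimes6}=\Lambda(\Pi\otimes\C^{16})$, with all supercharges acting by multiplication.

In a solution, each of the 16 values of $A$ carries either $y=u^1\wedge u^2$ or the volume form of $\Pi$. The terms with $8-|m|$ volume forms make up one of the eigenspaces $\pm m$. The other family gives the other eigenspace. The coefficients $c(u)$ of these terms are holomorphic outside codimension two. They are therefore polynomials in $u$, of ordinary degree
\[
N=2k-2(8+|m|)\,.
\]
By Statement 1 they vanish to second order on each of the six subspaces $u_a=0$.

View $y$ as a point of the projective plane of $\Pi^*$. Then $u_a=0$ means $y=y_a$, where $y_a$ is the $a$-th coordinate restricted to $\Pi$. Isotropy gives $\sum_ay_a\otimes y_a=0$, so the six points lie on a conic. For generic $\Pi$ no three are collinear, and the conic is smooth. Its equation is an irreducible quartic $Z(u)$, which vanishes to first order at $u_a=0$.

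Use the conic to identify $\Pi$ with ${\rm Sym}^2\C^2$. The hypersurface $Z=0$ is swept out by the lines $u=(\sigma\xi^1,\sigma\xi^2)$, with $\sigma\in\C^2$ variable and $\xi^1,\xi^2\in\C^2$ fixed. Each line meets all six subspaces, so $c$ has twelve zeros on it. If $N<12$, then $Z$ divides $c$. The quotient still has six zeros on each line, so if $N<10$, then $Z^2$ divides $c$.

Hence $c\neq0$ requires $N\geq8$, which is (\ref{upper}). In the case of equality,
\begin{equation}\label{equal}
c={\rm const}\cdot Z^2\,.
\end{equation}

\subsection{Lower bound}

At $u_6=0$ the space of solutions is $F\otimes F$. The first factor describes leg 6, and the second describes the other five legs as in Section 3. The leading term in (\ref{soft}) obeys (\ref{upper}) by continuity.

Suppose that all irreducible constituents of $T$ in (\ref{soft}) are elementary, with a common $r_1=d'$. Write the leading term as $\sum_sB_s(O_d(p_6)\otimes T_s)$. Here the $T_s$ are linearly independent elementary vertices, and the $B_s$ are nonzero constant covariant maps into $R$. By Statement 3 the $T_s$ remain independent in $3d$. Schur's lemma for the $3d$ Lorentz group then lets us treat each $s$ separately. So, for some $B\neq0$, the element
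\begin{equation}\label{two}
B\big(O_d(p)\otimes G_{d'}(p')\big)\in R\otimes F\otimes{\bf84}
\end{equation}
obeys the same restriction on $M$ as the leading term, for all null $p,p'$ in $3d$.

Choose $p$ and $p'$ along the two light-cone directions. Up to scale, every generic pair of $11d$ null vectors can be brought to this form. Since wave functions span the representations (\ref{ops}), the element (\ref{two}) is nonzero. The pair is fixed by the transverse $so(9)$. The components of (\ref{two}) therefore span an $so(9)$ module in $F\otimes{\bf84}$, whose constituents occur in $R$. Let $U$ be an irreducible submodule.

Let $\theta,\theta'$ now denote the normalized supercharges of the two particles in an $so(9)$ covariant basis. They are the light-cone supercharges $Q^+$ and $Q^-$. In this basis $\{Q^+,Q^-\}\propto\gamma^IP^I$, whereas in the $so(16)$ basis the coefficient of $P^9$ is the unit matrix. The two bases thus differ by $\gamma^9$ on one particle, and up to sign
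\[
M=M^9\,,\qquad M^I\equiv\frac{\rm i}2\,\theta\gamma^I\theta'\,,\qquad M_0\equiv\frac{\rm i}2\,\theta\theta'\,.
\]

Expand the antisymmetric bilinears of $\theta$ and $\theta'$ in $\gamma^{IJ}$ and $\gamma^{IJK}$. This gives $M_0^2=4+Y_2+Y_3$, where $Y_2=-\sum_{I<J}J^{IJ}J'^{IJ}$ is built from the hermitian spin generators of the two particles. The identities $\gamma^I\gamma^{(2)}\gamma^I=5\gamma^{(2)}$ and $\gamma^I\gamma^{(3)}\gamma^I=-3\gamma^{(3)}$ give $M^IM^I=36+5Y_2-3Y_3$.

The $so(9)$ Casimir equals 18 on all of $F$. So $Y_2=18-C_2/2$, where $C_2$ is the total Casimir. Eliminating $Y_3$ we obtain
\begin{equation}\label{fierz}
M^IM^I=192-4C_2-3M_0^2\,.
\end{equation}
Let $\langle\cdot\rangle$ denote the normalized trace over $U$. By $so(9)$ invariance, $\langle M^IM^I\rangle=9\langle M^2\rangle$.

The eigenspaces $M_0=\pm(8-r)$ are copies of $\Lambda^r{\bf16}$, and
\[
\Lambda^2{\bf16}={\bf36}+{\bf84}\,,\qquad\Lambda^4{\bf16}={\bf44}+{\bf126}+{\bf231}+{\bf495}+{\bf924}\,.
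\]
Identify $F\otimes F$ with operators on $F$. The multiplets with $r\leq2$ and bosonic second factor are then $1$, $\theta$, $\theta\gamma^{IJ}\theta$ and $\theta\gamma^{IJK}\theta$, restricted to the 128 bosons. For each multiplet the sum of $X^\dagger X$ over its members $X$ is constant on the bosons. For the last two this follows from the $so(9)$ and $so(16)$ Casimirs. A unit vector of $F\otimes{\bf84}$ therefore has squared projection at most $84/128=21/32$ on any one of these multiplets.

For $U={\bf84}$, for example, we get $\langle M_0^2\rangle\leq\frac{21}{32}\cdot36+\frac{11}{32}\cdot4=25$. The same estimate and (\ref{fierz}) give
\begin{equation}\label{lower}
\begin{array}{c|cccc|ccc}
U&{\bf1}&{\bf36}&{\bf84}&{\bf126}&{\bf16}&{\bf128}&{\bf432}\\ \hline
C_2&0&14&18&20&9&18&25\\
\langle M_0^2\rangle\leq&44&25&25&16&41&25&25\\
9\langle M^2\rangle\geq&60&61&45&64&33&45&17
\end{array}
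\end{equation}

\subsection{Comparison of the bounds}

{\it Case (a).} Statements 1 and 5 leave only $k=14$ and $d=1$, with $T$ elementary of degree 13. In $3d$, $G_1(p)$ is linear in $p$, and $T$ is proportional to $G_1(P)$. Here $P$ is the unique symmetric multilinear vector,
\[
P=\frac18\sum_{S_5}p_1\,(p_2\cdot p_3)(p_4\cdot p_5)\,.
\]
This vector is generically not null. By multilinearity we may check this without momentum conservation. For $p_1=p_2$, $p_3=p_4$ and $p_1\cdot p_3=1$, one finds $P^2=64(p_1\cdot p_5)(p_3\cdot p_5)$.

By (\ref{upper}), $m$ is $0$ or $\pm2$. By (\ref{equal}), a component with $m=\pm2$ is a $3d$ scalar whose leading soft term is the square of a linear form in $u_6$. That term is also bilinear in $p_6$ and $P$, so it is a constant multiple of $p_6\cdot P$. This is not a square, because $P^2\neq0$. The constant therefore vanishes, and $M=0$ on $U$.

By covariance all $M^I$ kill $U$. So do their commutators, which are proportional to the total $so(9)$ generators. Then $U={\bf1}$, in contradiction with (\ref{lower}).

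{\it Case (b).} Statement 5 leaves only $d=3/2$, with $T$ elementary. The $so(9)$ constituents of $R$ are ${\bf16}$, ${\bf128}$ and ${\bf432}$. Since $m$ is odd, (\ref{upper}) gives $9\langle M^2\rangle=9$. This contradicts (\ref{lower}).

{\it Case (c).} Either $d=2$ and $T$ has degree 13, or $d=1$ and $T$ has degree 14. In the latter case all constituents of $R\otimes{\cal O}_1$ have $r_1\leq2$. So in both cases the constituents of $T$ are elementary. The module $U$ is one of ${\bf1}$, ${\bf36}$, ${\bf84}$, ${\bf126}$. Since $m$ is even, (\ref{upper}) gives $9\langle M^2\rangle\leq36$. This contradicts (\ref{lower}).

{\it Case (d).} Now $T$ is ${\cal O}_d$-valued and has degree $16-d$. Statement 5 excludes $d=3/2$ and $d\geq5/2$, and shows that $T$ is elementary if $d=2$. We show that $T$ is elementary for $d=1$ as well.

Restrict $V$ to $4d$ and take its $SU(8)$ singlet part of degree 24 in $\eta$. We claim that this part vanishes.\footnote{Soft limits of six-point $SU(8)$ singlets of this dimension were studied in \cite{bei}. We give a direct argument for the property needed here.} By (\ref{ker}) it equals $\prod_\alpha\delta_\alpha$ times a section $c$ of ${\rm Sym}^8L$. Its degree in $u$ is 16, all of which is carried by $\prod_\alpha\delta_\alpha$.

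Fix a generic $\tu$. Then $c$ is a holomorphic section over the Grassmannian of planes $u$ in $\tu^\perp\cong\C^4$. By the Borel--Weil theorem it is an element of ${\rm Sym}^8\tu^\perp$, that is, an octic form on the dual space.

Scale $u_a\to\tau u_a$ at fixed $\tu$. By Statement 1 and little group scaling, the terms of degree $j$ in $\eta_a$ are $O(\tau^{1+(j-4)/2})$. For $j\geq3$ they vanish at $u_a=0$. The degree in $\eta_a$ counts powers of the $a$-th coordinate on $\tu^\perp$. So the octic has multiplicity at least six at each of the six points defined by these coordinates.

Any four of these points are independent. In coordinates $x_1,\ldots,x_4$ adapted to four of them, each variable occurs at most quadratically. Thus $c\propto(x_1x_2x_3x_4)^2$. This monomial is nonzero at the fifth point, so $c=0$.

Now consider the soft term $G_1(p_6)\cdot T$, and take the part with degree 2 in $\eta_6$ and $|K|=6$. There $G_1(p_6)$ is $\tu_6\tu_6$ times a ${\bf21}$. The ${\bf21}$ component of $T$ with $h=1$ is a $4d$ two-form. The $SU(8)$ singlet projection is a nonzero multiple of the contraction of this two-form with $\tu_6\tu_6$. It vanishes, so the two-form has spin $(1,0)$. In the same way the $h=-1$ component has spin $(0,1)$.

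This is condition (ii) of Statement 4. Condition (i) holds because the ${\bf28}$ and ${\bf56}$ in an $11d$ four-form both have $3d$ spin 1. So $T$ is elementary.

For either value of $d$, $U$ is the $so(9)$ singlet in ${\bf84}\otimes{\bf84}$. By (\ref{upper}) it must be orthogonal to the $so(16)$ singlet of two bosons, which has $|m|=8$. Both singlets are multiples of unitary $so(8)$ invariant pairings. On each of ${\bf56}$ and ${\bf28}$ these pairings agree up to a phase. The overlap is therefore proportional to $56e^{{\rm i}\chi}+28e^{{\rm i}\chi'}$, which cannot vanish. This proves Statement 6.

We can now derive (\ref{bound}). Apply Statement 1 repeatedly to a nonzero Lorentz invariant vertex until six legs remain. Each step lowers the degree by at least one. By (a), $k\geq29/2+(n-6)$. Since $k$ is an integer, $k\geq n+9$.

This settles $n\geq8$. For $n=6$, the values $k=15,16$ are excluded by (c) and (d). For $n=7$ and $k=16$, one soft limit gives an ${\cal O}_d$-valued six-point vertex of degree $16-d$. It is excluded by (c) for $d=1$, by (b) for $d=3/2$, and by (a) for $d\geq2$. The proof of (\ref{bound}) is complete.

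\section{Conclusion}

We have found all five-point vertices of $11d$ supergravity, and all vertices with at most sixteen derivatives.

As a consequence, the tree amplitudes of any local supersymmetric deformation are fixed through sixteen derivatives by the gravitational constant and the five higher derivative coefficients in (\ref{list}). Indeed, suppose that two such theories agree through this order for fewer than $n$ legs. By factorization, the difference of their $n$-point amplitudes has no poles, and so it is a vertex. Four of the five coefficients are seen in four-graviton scattering. The fifth, that of (\ref{v16}), is not.

Our results concern linearized supersymmetry on shell. They leave open the following questions:

(i) whether the vertices (\ref{five}) have nonlinear completions;

(ii) the coefficient of (\ref{v16}) in M-theory;

(iii) the lowest value of $k$ for $n\geq6$, where we do not claim that (\ref{bound}) is attained.

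\end{document}
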